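\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{Exact Matrix Formulas for the Sparse Resultant\\ in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the resultant of an unmixed system of $n+1$ Laurent polynomials in $n$ variables as one explicit determinant, with no extraneous factor, for every $n$ and every support. Khetan obtained such a formula for $n=3$. Our matrix has entries of Sylvester and B\'ezout type, some of them constant, and for fixed $n$ its size is quadratic in the degree of the resultant. It comes from a differential equation linking the resultant to the Jacobian. The method also covers all mixed systems and all Chow forms. In addition we find matrices of linear size for new supports in four or more variables and for a class of mixed systems in three variables, and we reduce the size of Khetan's formula to at most twice the normalized volume.
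\end{abstract}

\section{Introduction}

A system of $n+1$ equations in $n$ unknowns usually has no solution, and the resultant is the polynomial in the coefficients that detects the exceptions. When the monomials are prescribed, the appropriate notion is the sparse resultant, for which the standard reference is \cite{GKZ}.

Let $A\subset\ZZ^n$ be a finite set that affinely generates $\ZZ^n$. Let $Q$ be its convex hull and $V=n!\vol(Q)$ the normalized volume. Consider the unmixed system $f=(f_0,\dots,f_n)$ with indeterminate coefficients,
\[
f_i=\sum_{\alpha\in A}C_{i\alpha}x^\alpha .
\]

\begin{defn}
The \emph{resultant} $\res_A(f)\in\ZZ[C_{i\alpha}]$ is the irreducible equation of the closure of the set of systems solvable in $(\CC^*)^n$. A \emph{determinantal formula} is a square matrix, with entries of degree at most $n+1$ in the $C_{i\alpha}$, whose determinant is a nonzero number times the resultant.
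\end{defn}

The number can be removed by rescaling a row. The resultant has degree $V$ in each $f_i$ and total degree $D=(n+1)V$, so a determinantal formula has size at least $V$.

For $n=1$ there are the formulas of Sylvester and B\'ezout. Khetan found formulas for all supports when $n=2$ \cite{Kh2} and when $n=3$ \cite{Kh3}. They have size linear in $V$ and the block form
\begin{equation}\label{eq:block}
\begin{pmatrix}B&L\\ \tilde L&0\end{pmatrix},
\end{equation}
where $L$ and $\tilde L$ are linear and the entries of $B$ have degree $n+1$. His method, based on \cite{ES}, needs a sheaf of rank one whose resultant complex has two terms. For forms of degree $d$ on $\PP^n$, a line bundle with this property exists only when $(n-3)d\le n-1$ \cite{WZ,DD,ES}. Five quartics on $\PP^4$ are thus already out of its reach, and \cite{Kh3} leaves the general case $n\ge4$ open.

For arbitrary $n$ the resultant is known as the determinant of a complex \cite{GKZ,Wey,GZ} and as a quotient of two determinants \cite{DA,DJS}. If constant entries are admitted then every polynomial is a determinant \cite{Val}, so the issue is to find a matrix that is explicit and small. Kaltofen and Koiran \cite{KK} showed that a polynomial quotient of two determinants of size at most $m$ is a determinant of size $O(m^6)$, all entries being constants or variables. Together with \cite{DA} this gives size $O_n(V^6)$, the best general bound we know of in the literature. Here $O_n$ hides a factor depending only on $n$. We give a closed formula of size $O_n(V^2)$.

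For a polytope $P$, write $l(P)$ for its set of lattice points and $l^\circ(P)$ for those in its relative interior. Put $\theta_0=1$ and $\theta_j=x_j\,\partial/\partial x_j$. The \emph{toric Jacobian} is $J(f)=\det(\theta_jf_i)_{0\le i,j\le n}$. Fix any system $g$ supported in $A$, with integer coefficients and nonzero resultant, and let $J(t)=J(g+tf)$. Primes denote derivatives in $t$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $n\ge1$ and every $A$, the resultant $\res_A(f)$ has a determinantal formula $M=\begin{pmatrix}B&L\end{pmatrix}$, namely the matrix of the linear map
\begin{equation}\label{eq:M}
(r,h)\longmapsto \frac1V\,r'(t)J(t)-r(t)J'(t)+\sum_{i=0}^n(g_i+tf_i)\,h_i(t) \pmod{t^D}.
\end{equation}
Here $r$ and $h=(h_0,\dots,h_n)$ are polynomials in $t$ of degree less than $D$. The coefficients of $r$ are scalars. Those of $h$ lie in a space $E$ spanned by a suitable set of monomials from $n+1$ copies of $l^\circ(nQ)$. The rows are indexed by $D$ copies of $l^\circ((n+1)Q)$, and the size of $M$ is at most
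\[
(n+1)\binom{2n}{n}V^2 .
\]
There is also a determinantal formula of size $O_n(V^2)$ in which every entry is a rational number or a single coefficient $C_{i\alpha}$.
\end{thm}

The hypothesis that the system is unmixed can be dropped too. We normalize the mixed resultant as in \cite{DS}; see Section \ref{ss:toric}.

\begin{thm}\label{thm:mixed}
Let $f_0,\dots,f_n$ have arbitrary supports $A_0,\dots,A_n\subset\ZZ^n$, with convex hulls $Q_0,\dots,Q_n$. If the resultant has total degree $D>0$, then it has a determinantal formula of size $O_n(D\cdot\vol(Q_0+\dots+Q_n))$ in which every entry is a rational number or a single coefficient.
\end{thm}

Unlike Khetan's matrices, these have nonzero constant entries and their size is not linear. Our third result improves his theorem while keeping the shape of his matrix.

\begin{thm}\label{thm:small}
In each of the following cases $\res_A(f)$ has a determinantal formula of the form \eqref{eq:block}, of size at most $(n+1)V$.
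\begin{enumerate}
\item[(a)] $n=3$. In this case the size can be taken to be at most $2V$.
\item[(b)] $n=4$, and $Q$ is the Minkowski sum of two real polytopes which both have no lattice points, or which both have dimension at most $3$.
\item[(c)] $n\ge4$, and some real translate of $(n-3)Q$ has no lattice points.
\end{enumerate}
\end{thm}

For comparison, there are tetrahedra of arbitrarily large volume for which all the matrices of \cite{Kh3} have size at least $3V-2$. The four-variable criterion of \cite{Kh3} requires $Q$ to have no interior lattice points and is a special case of (b).

Several of our ingredients have earlier sources. The perturbation $g+tf$ is that of Canny's generalized characteristic polynomial \cite{Can}. Recovering a polynomial from its logarithmic derivative amounts to Newton's identities, and power series expansions of resultants and Chow forms are used in \cite{JKSS,MS}. The Sylvester matrix bordered by the toric Jacobian is due to Cattani, Dickenstein and Sturmfels \cite{CDS}. The expression of traces by residues is classical; see \cite{DJ} for its relation to resultants. Translated polytopes go back to Canny and Emiris \cite{CE}. The new step is to assemble the differential equation for the resultant into one square matrix whose extraneous factor involves only $g$.

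Section \ref{s:setup} collects what we need on Chow forms, residues and Weyman complexes. Section \ref{s:proof} proves Theorems \ref{thm:main} and \ref{thm:mixed} and a version for any projective variety. Section \ref{s:construct} lists the entries of $M$ and gives examples. Section \ref{s:size} proves Theorem \ref{thm:small} and a mixed analogue in three variables.

\section{Notation and Background}\label{s:setup}

\subsection{Toric varieties and Chow forms}\label{ss:toric}

Let $Y\subset\PP^{N-1}$ be an irreducible complex variety of dimension $n\ge1$ and degree $V$. Let $X\to Y$ be a projective resolution of singularities and $\LL$ the pull-back of $\OO(1)$. We regard linear forms $f_0,\dots,f_n$ as sections of $\LL$. The \emph{Chow form} $\res(f)$ is the irreducible polynomial that vanishes exactly when they have a common zero on $X$. It is homogeneous of degree $V$ in each $f_i$ \cite[Chapter 3]{GKZ}. Let $\Lambda$ be the polynomial ring over $\CC$ in the coefficients of $f$, and put
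\[
\Omega_k=H^0(X,\omega_X\otimes\LL^k).
\]

If $Y$ is parametrized by the monomials in $A$, then its degree is $n!\vol(Q)$ and its Chow form is $\res_A$ \cite[Chapter 8]{GKZ}. In this case we take for $X$ a smooth projective toric variety whose fan refines the normal fan of $Q$. After division by $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$, the space $\Omega_k$, $k\ge1$, has the basis $x^m$, $m\in l^\circ(kQ)$.

By Stanley's theorem \cite{Sta} and Ehrhart reciprocity, there are integers $a_0,\dots,a_n\ge0$ with sum $V$ such that $\#l(kQ)=\sum_j a_j\binom{k+n-j}{n}$ and $\#l^\circ(kQ)=\sum_j a_j\binom{k+j-1}{n}$ for $k\ge1$. Hence
\begin{equation}\label{eq:count}
\#l(kQ)\le\binom{k+n}{n}V,\qquad \#l^\circ((n+1)Q)\le\binom{2n}{n}V .
\end{equation}

For a mixed system with $\dim(Q_0+\dots+Q_n)=n$, let the fan of $X$ refine the normal fan of this sum. The monomials in $A_i$ generate a line bundle $\LL_i$ on $X$. The incidence variety $Z=\{(\xi,f):f(\xi)=0\}$ is therefore a vector bundle over $X$. Let $\pi$ be its projection to the space of systems. Following \cite{DS}, the mixed resultant $\res(f)$ is the equation of the divisor $\pi_*[Z]$. Its degree $V_i$ in $f_i$ is the mixed volume of the $Q_j$ with $j\ne i$. If the sum of the $Q_i$ has smaller dimension, the resultant is constant. For a Chow form we put $V_i=V$.

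We write $\partial_{i,e}$ for the derivative with respect to $f_i$ in the direction $e$.

\begin{prop}\label{p:poisson}
For general $f$, the $f_j$ with $j\ne i$ have a set $Z_i$ of $V_i$ common zeros on $X$, all simple. As a function of $f_i$, the resultant is a nonzero multiple of $\prod_{\xi\in Z_i}f_i(\xi)$. Consequently
\begin{equation}\label{eq:poisson}
\partial_{i,e}\log\res(f)=\sum_{\xi\in Z_i}\frac{e(\xi)}{f_i(\xi)} .
\end{equation}
\end{prop}

For a Chow form this holds because the resultant, as a form of degree $V$ in $f_i$, vanishes on $V$ distinct hyperplanes. For mixed systems it is the Poisson formula \cite[Theorem 1.1]{DS}.

\subsection{Jacobians and residues}

For sections $f_0,\dots,f_n$ of a line bundle $\LL$ on $X$, define locally
\begin{equation}\label{eq:J}
J(f)=\sum_{k=0}^n(-1)^kf_k\,df_0\wedge\dots\wedge\widehat{df_k}\wedge\dots\wedge df_n .
\end{equation}
Multiplying all $f_i$ by a function multiplies this form by its $(n+1)$-st power. So $J(f)$ is an element of $\Omega_{n+1}$, and it is multilinear in the $f_i$. On a toric variety it is the toric Jacobian, and the functional in the next proposition is the toric residue \cite{Cox,CDS}. We include the standard proof, since we use it on other varieties as well.

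\begin{prop}\label{p:residue}
Let $\LL$ have self-intersection number $V>0$, and let $f_0,\dots,f_n$ be sections with no common zero. There is a linear form $\rho_f$ on $\Omega_{n+1}$ such that:
\begin{enumerate}
\item[(a)] $\rho_f(J(f))=V$;
\item[(b)] $\ker\rho_f=f_0\Omega_n+\dots+f_n\Omega_n$;
\item[(c)] if the $f_j$ with $j\ne i$ have a set $Z_i$ of common zeros that are all simple, then $\rho_f(\sigma)=\sum_{\xi\in Z_i}(\sigma/J(f))(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\phi=(f_0:\dots:f_n):X\to\PP^n$ is generically finite of degree $V$. It has an $\OO_{\PP^n}$-linear trace map $\Tr:\phi_*\omega_X\to\omega_{\PP^n}$, which is the sum over the sheets wherever $\phi$ is a covering. The space $H^0(\omega_{\PP^n}(n+1))$ is spanned by the nowhere vanishing Euler form $\Theta$, and $\phi^*\Theta=J(f)$. Define $\rho_f$ by $\Tr\sigma=\rho_f(\sigma)\Theta$. Then (a) is clear. We get (c) by evaluating at the $i$-th coordinate point, whose fiber is $Z_i$.

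Since $H^0(\omega_{\PP^n}(n))=0$, the form $\rho_f$ kills each $f_i\Omega_n$. In the exact Koszul complex
\[
0\to\omega_X\to(\omega_X\otimes\LL)^{\oplus(n+1)}\to\dots\to(\omega_X\otimes\LL^n)^{\oplus(n+1)}\to\omega_X\otimes\LL^{n+1}\to0,
\]
only $\omega_X$ has higher cohomology, by Kawamata--Viehweg vanishing for the nef and big bundle $\LL$ \cite[Theorem 4.3.1]{Laz}. Splitting into short exact sequences gives $\Omega_{n+1}/\sum f_i\Omega_n\cong H^n(X,\omega_X)\cong\CC$. This proves (b).
\end{proof}

\subsection{The Weyman complex}

This subsection is needed only in Section \ref{s:size}. Consider a sparse system, mixed or not, and a line bundle $\MM$ on $X$. The derived direct image of the Koszul complex of $f$, twisted by $\MM$, is represented by a complex of free $\Lambda$-modules with terms
\begin{equation}\label{eq:weyman}
K_k=\bigoplus_{|I|-q=k}H^q\Big(X,\MM\otimes\bigotimes_{i\in I}\LL_i^{-1}\Big)\otimes\Lambda,\qquad I\subset\{0,\dots,n\}.
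\end{equation}
The component of the differential from $I$ to $I'$ vanishes unless $I'\subsetneq I$, and is then multilinear in the $f_i$ with $i\in I\setminus I'$. If $I\setminus I'=\{i\}$ it is multiplication by $\pm f_i$. See \cite{Wey} and \cite[Sections 2.5 and 3.4]{GKZ}, and \cite{GZ} for an algorithm that computes the maps.

\begin{prop}\label{p:weyman}
If $K_k=0$ for $k\ne0,1$, then the matrix of $K_1\to K_0$ is a determinantal formula. Its size is at most the total degree of the resultant.
\end{prop}

\begin{proof}
The Koszul complex resolves the pull-back of $\MM$ to $Z$. So the map is injective, and its cokernel is the direct image of this line bundle, a torsion module. Thus the matrix is square. The divisor of its determinant is the codimension one cycle of the cokernel, which is $\pi_*[Z]$. The bound on the size holds because no entry has a constant term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

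We work with the Chow form of any variety $Y$, with $D=(n+1)V$. Fix a system $g$ with $\res(g)\ne0$ and put
\[
R(t)=\res(g+tf),\qquad J(t)=J(g+tf).
\]
The constant term of $R$ is the number $\res(g)$. By homogeneity, the coefficient of $t^D$ is $\res(f)$. We pass from one to the other by means of the following differential equation, whose proof is deferred to Section \ref{ss:ode}.

\begin{thm}\label{t:ode}
For all values of $f$ and $t$ with $R(t)\ne0$,
\[
\frac{R'(t)}{R(t)}=\rho_{g+tf}\big(J'(t)\big).
\]
\end{thm}

The point is that the right side is one coordinate of the solution of one linear system. The next lemma converts such a system into a determinant. Let $T$ be the free $\Lambda$-module of polynomials in $t$ of degree less than $D$.

\begin{lem}\label{l:integrate}
Let $\Phi$ be an $m\times m$ matrix and $b$ a column vector over $\Lambda[t]$, with $\delta=\det\Phi(0)\in\CC^*$. Let $R=\sum_kR_kt^k\in\Lambda[t]$ with $R_0\in\CC^*$. Suppose that the first coordinate of $\Phi^{-1}b\in\Lambda[[t]]^m$ is $R'/R$. Then the $\Lambda$-linear endomorphism
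\[
M(r,y_2,\dots,y_m)=\Phi\cdot(r',y_2,\dots,y_m)^{\mathsf T}-rb\pmod{t^D}
\]
of $T^m$ has determinant $(-1)^D\,D!\,\delta^D R_D/R_0$.
\end{lem}

\begin{proof}
Multiplication by $\Phi$ modulo $t^D$ is block triangular on $T^m$, with $D$ diagonal blocks $\Phi(0)$. It is therefore invertible, with determinant $\delta^D$. The map $\Phi^{-1}M$ is block triangular for the splitting $T\oplus T^{m-1}$. Its diagonal blocks are
\[
\nabla:T\to T,\qquad \nabla r=r'-rR'/R\pmod{t^D},
\]
and the identity of $T^{m-1}$. Hence $\det M=\delta^D\det\nabla$.

To compute $\det\nabla$ we may scale $R$ so that $R_0=1$. For $0\le k<D$ let $r_k\in T$ be the truncation of $t^kR$. These form a basis of $T$, with $r_{D-1}=t^{D-1}$, and
\[
r_k\equiv t^kR-R_{D-k}t^D\pmod{t^{D+1}} .
\]
The operator $d/dt-R'/R$ sends $t^kR$ to $kt^{k-1}R$. Modulo $t^D$, it sends $t^D$ to $Dt^{D-1}$ and kills multiples of $t^{D+1}$. Thus
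\[
\nabla r_0=-DR_D\,r_{D-1},\qquad \nabla r_k=k\,r_{k-1}-DR_{D-k}\,r_{D-1}\quad(0<k<D).
\]
Expanding along the column of $r_0$ gives $\det\nabla=(-1)^{D-1}(-DR_D)(D-1)!$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{p:residue}(b) we can choose a subspace $E\subset\Omega_n^{n+1}$ that $h\mapsto\sum g_ih_i$ maps isomorphically onto $\ker\rho_g$. In the toric case we take $E$ to be spanned by part of the monomial basis. For any system $f$ define
\begin{equation}\label{eq:Phi}
\Phi_f:\CC\oplus E\to\Omega_{n+1},\qquad (c,h)\mapsto\frac cV J(f)+\sum_i f_ih_i .
\end{equation}
Whenever $\res(f)\ne0$, Proposition \ref{p:residue} gives
\begin{equation}\label{eq:first}
\rho_f(\Phi_f(c,h))=c .
\end{equation}
It follows that $\Phi_g$ is invertible. Fix bases and let $\delta=\det\Phi_g$.

For a numerical $f$ and small $t$, the map $\Phi_{g+tf}$ is invertible and $R(t)\ne0$. By \eqref{eq:first} and Theorem \ref{t:ode}, the first coordinate of $\Phi_{g+tf}^{-1}J'(t)$ is $R'/R$. This is true for every $f$, so it is an identity in $\Lambda[[t]]$. Apply Lemma \ref{l:integrate} with $\Phi=\Phi_{g+tf}$ and $b=J'(t)$. The resulting map is \eqref{eq:M}, and
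\begin{equation}\label{eq:det}
\det M=\pm\frac{D!\,\delta^D}{\res(g)}\,\res(f).
\end{equation}
The entries of $M$ have degree at most $n+1$. Its size is $D\dim\Omega_{n+1}$, and in the toric case \eqref{eq:count} gives the stated bound.

For the last assertion, expand $J(t)$ and $J'(t)$ as sums of products of the polynomials $\theta_jg_i$ and $\theta_jf_i$ and powers of $t$. Multiplication by $\theta_jf_i$, $j\ge1$, is the commutator of $\theta_j$ with multiplication by $f_i$. So $M$ is a sum of $O_n(1)$ products of $O_n(1)$ linear maps, each of which either has a rational matrix or is multiplication by one $f_i$. The intermediate spaces are spanned by monomials $t^jx^m$ with $j<D$ and $m\in l(kQ)$, for some $k\le n+1$. Each product ends with the projection that discards the boundary points of $(n+1)Q$. By \eqref{eq:count} all these spaces have dimension $O_n(V^2)$.

Pad the products with identity matrices to a common length $s\ge2$. Their sum is then a single product $M=N_1\cdots N_s$, in which $N_1$ is a block row, $N_s$ is a block column, and the other factors are block diagonal. Eliminating the identity blocks shows that
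\[
\det\begin{pmatrix}
0&N_1&&&\\
&-I&N_2&&\\
&&\ddots&\ddots&\\
&&&-I&N_{s-1}\\
N_s&&&&-I
\end{pmatrix}=\pm\det M .
\]
This matrix has size $O_n(V^2)$, and each entry is a rational number or one of the $C_{i\alpha}$.
\end{proof}

The proof of \eqref{eq:det} did not use the torus action, so we have also shown:

\begin{thm}\label{t:chow}
The Chow form of any irreducible complex projective variety of dimension $n\ge1$ and degree $V$ has a determinantal formula of size $(n+1)V\cdot h^0(X,\omega_X\otimes\LL^{n+1})$.
\end{thm}

No Ulrich or weakly Ulrich sheaf is required. The theorem applies, for instance, to the surfaces without Ulrich sheaves found by Anghel \cite{Ang}.

\subsection{The differential equation}\label{ss:ode}

\begin{proof}[Proof of Theorem \ref{t:ode}]
By the chain rule and the multilinearity of $J$, it is enough to show that
\begin{equation}\label{eq:partial}
\rho_f\big(J(f_0,\dots,f_{i-1},e,f_{i+1},\dots,f_n)\big)=\partial_{i,e}\log\res(f)
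\end{equation}
for every linear form $e$, every $i$, and every $f$ with $\res(f)\ne0$. Near any such system we can choose $E$ so that \eqref{eq:Phi} is invertible. Then \eqref{eq:first} shows that $\rho_f$ depends continuously on $f$. So we may assume that $f$ is general.

At a point $\xi\in Z_i$, only the term $k=i$ of \eqref{eq:J} survives, and this remains true when $f_i$ is replaced by $e$. The ratio of the two Jacobians at $\xi$ is therefore $e(\xi)/f_i(\xi)$. By Proposition \ref{p:residue}(c), the left side of \eqref{eq:partial} is $\sum_{\xi\in Z_i}e(\xi)/f_i(\xi)$. This equals the right side by \eqref{eq:poisson}.
\end{proof}

\subsection{Mixed systems}

For a mixed system the toric Jacobian need not be supported in the interior of $Q_0+\dots+Q_n$. We avoid this difficulty by computing the derivative in each $f_i$ from a separate unmixed system.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
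Translate the supports so that $0\in A_i$ for all $i$. Since $D>0$, the polytope $P=Q_0+\dots+Q_n$ has dimension $n$, and so $(n+1)P$ has an interior lattice point. Let $P_1$ be a lattice translate of $(n+1)P$ with $0$ in its interior. Put
\[
Q=P+P_1,\qquad Q_j'=P_1+\sum_{k\ne j}Q_k .
\]
Then $Q=Q_j+Q'_j$, and every $Q_j$ lies in the interior of $Q$. We use the line bundle $\LL$ and the spaces $\Omega_k$ attached to $Q$.

Let $q_j$ be a Laurent polynomial supported in $Q'_j$. For each $i$ let $f^{(i)}$ be the system supported in $Q$ whose $i$-th member is $f_i$ and whose other members are the $q_jf_j$. By Bertini's theorem, the following conditions hold for all $(q,f)$ in a dense Zariski open set $U$, and for all $i$:
\begin{itemize}
\item the common zeros on $X$ of the $q_jf_j$, $j\ne i$, are simple and lie in the torus, and $f_i$ vanishes at none of them;
\item $\res(f)\ne0$, and the conclusions of Proposition \ref{p:poisson} hold.
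\end{itemize}
On $U$, Proposition \ref{p:residue} applies to $f^{(i)}$. Define
\[
\Gamma_i=\Big(\prod_{j\ne i}q_j\Big)\det(\theta_kf_j)_{j\ne i,\ 1\le k\le n}.
\]
It is supported in $nQ$, so $e\Gamma_i\in\Omega_{n+1}$ for every $e$ supported in $A_i$.

Let $\xi$ be a common zero of the $q_jf_j$, $j\ne i$. As $\xi$ is simple, exactly one of $q_j$ and $f_j$ vanishes there for each $j\ne i$. If $\xi\notin Z_i$ then some $q_j(\xi)=0$, and $\Gamma_i(\xi)=0$. If $\xi\in Z_i$ then $J(f^{(i)})=(-1)^if_i\Gamma_i$ at $\xi$. Proposition \ref{p:residue}(c) and \eqref{eq:poisson} now give
\begin{equation}\label{eq:mixed}
\rho_{f^{(i)}}(e\Gamma_i)=(-1)^i\,\partial_{i,e}\log\res(f),\qquad
\rho_{f^{(i)}}(f_i\Gamma_i)=(-1)^iV_i .
\end{equation}

Fix an integer point $(q,g)\in U$. For each $i$ with $V_i>0$, choose a monomial subspace $E_i\subset\Omega_n^{n+1}$ that $g^{(i)}$ maps isomorphically onto $\ker\rho_{g^{(i)}}$. Consider the square linear system
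\[
\frac{c_i}{V_i}f_i\Gamma_i+\sum_jf^{(i)}_jh_j=e_i\Gamma_i,\qquad (c_i,h)\in\CC\oplus E_i .
\]
By \eqref{eq:mixed} it is invertible at $f=g$, and for $f$ near $g$ its solution has $c_i=\partial_{i,e_i}\log\res(f)$. Take these systems together, with one more unknown $c$, placed first, and the equation $c-\sum c_i=0$. Evaluate at the system $g+tf$ with directions $e_i=f_i$. The resultant does not involve the $f_i$ with $V_i=0$, so the solution has $c=R'/R$, where $R(t)=\res(g+tf)$.

Lemma \ref{l:integrate} gives a determinantal formula of size at most $D(1+(n+1)\dim\Omega_{n+1})$. Since $Q$ is a translate of $(n+2)P$, this is $O_n(D\vol(P))$ by \eqref{eq:count}. The last step in the proof of Theorem \ref{thm:main} applies in the same way, because all intermediate products are supported in $(n+1)Q$.
\end{proof}

\section{Constructing the resultant matrix}\label{s:construct}

\subsection{The entries}

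We return to an unmixed sparse system. The only computation needed before writing down $M$ is one Gaussian elimination over $\mathbb Q$.

\begin{alg}\quad
\begin{enumerate}
\item Pick a system $g$ with integer coefficients and $\res_A(g)\ne0$.

\item Among the polynomials $x^mg_i$ with $m\in l^\circ(nQ)$, select a maximal linearly independent set. This determines $E$. Let $L_g$ be the matrix whose columns are their coefficient vectors, indexed by $l^\circ((n+1)Q)$. Let $L_f$ be the same matrix with $f$ in place of $g$.

\item For $\alpha_0,\dots,\alpha_n\in A$, let $[\alpha_0\cdots\alpha_n]_k$ be the coefficient of $t^k$ in the corresponding maximal minor of the coefficient matrix of $g+tf$. By the Cauchy--Binet formula, $J(t)=\sum_{k=0}^{n+1}J_kt^k$, where
\[
J_k=\sum_{\{\alpha_0,\dots,\alpha_n\}\subset A}
\det\begin{pmatrix}1&\cdots&1\\ \alpha_0&\cdots&\alpha_n\end{pmatrix}
[\alpha_0\cdots\alpha_n]_k\;x^{\alpha_0+\dots+\alpha_n}.
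\]
Regard $J_k$ as a column vector, and put $J_k=0$ for other $k$.

\item Form $D$ block rows, numbered $p=0,\dots,D-1$. The matrix $B$ has columns $j=0,\dots,D-1$, and its block in position $(p,j)$ is
\[
\Big(\frac jV-k\Big)J_k,\qquad k=p-j+1 .
\]
The matrix $L$ has $D$ block columns, with $L_g$ on the diagonal, $L_f$ just below it, and zeros elsewhere.
\end{enumerate}
\end{alg}

Thus $M$ is banded, and it is built from $L_g$, $L_f$ and the $n+2$ columns $J_k$. To evaluate the resultant there is no need to store it. Let $r$ have degree at most $D$, with $r(0)=\res_A(g)$, and set \eqref{eq:M} equal to zero. Block row $p$ determines the coefficient of $t^{p+1}$ in $r$ and that of $t^p$ in $h$, through the constant matrix $\Phi_g^{-1}$. The solution satisfies $r'\equiv rR'/R$ modulo $t^D$. So $r=R$, and its last coefficient is $\res_A(f)$.

\subsection{Examples}

\begin{exmp}\label{ex:dense}
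Let the $f_i$ be dense of degree $d$, so that $V=d^n$. Take $g=(1,x_1^d,\dots,x_n^d)$. Then $\res(g)=\pm1$ and $J(g)=V(x_1\cdots x_n)^d$. For $m\in l^\circ((n+1)Q)$ put $m_0=(n+1)d-m_1-\dots-m_n$. If $m\ne(d,\dots,d)$, let $i\ge0$ be the least index with $m_i>d$, and select the multiple $(x^m/g_i)\,g_i$ in Step 2. With these choices $\Phi_g$ is a permutation matrix, and
\[
\det M=\pm D!\,\res(f).
\]
The matrix has $(n+1)d^n$ block rows, each of height $\binom{(n+1)d-1}{n}$. For five quartics on $\PP^4$ these numbers are $1280$ and $3876$.
\end{exmp}

\begin{exmp}
To display the pattern, take $f_0=a_0+a_1x+a_2x^2$, $f_1=b_0+b_1x+b_2x^2$ and $g=(1,x^2)$. Write $[ij]=a_ib_j-a_jb_i$. In the basis $x,x^2,x^3$,
\[
(J_0\ J_1\ J_2)=\begin{pmatrix}0&b_1&[01]\\2&2(a_0+b_2)&2[02]\\0&a_1&[12]\end{pmatrix},\quad
L_g=\begin{pmatrix}1&0\\0&0\\0&1\end{pmatrix},\quad
L_f=\begin{pmatrix}a_0&b_0\\a_1&b_1\\a_2&b_2\end{pmatrix}.
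\]
The $12\times12$ matrix
\[
M=\left(\begin{array}{cccc|cccc}
-J_1&\frac12J_0&0&0&L_g&0&0&0\\
-2J_2&-\frac12J_1&J_0&0&L_f&L_g&0&0\\
0&-\frac32J_2&0&\frac32J_0&0&L_f&L_g&0\\
0&0&-J_2&\frac12J_1&0&0&L_f&L_g
\end{array}\right)
\]
has determinant $\pm24\,([02]^2-[01][12])$.
\end{exmp}

\section{Minkowski sums and sizes of resultant matrices}\label{s:size}

Khetan obtains his sheaves by deleting facets from a multiple of $Q$. We use real translates and real Minkowski summands instead. The translates correspond to the conic divisor classes of \cite{BG}.

\subsection{Cohomology of rounded divisors}

Let $X$ be a smooth projective toric variety with primitive ray generators $\eta$ and invariant prime divisors $D_\eta$. For a function $\psi:\RR^n\to\RR$ that is linear on each cone of the fan, put
\[
\OO(\psi)=\OO_X\Big(\sum_\eta\lfloor-\psi(\eta)\rfloor D_\eta\Big).
\]
For a real polytope $P$ let $\psi_P(v)=\min_{p\in P}\langle p,v\rangle$. This function is concave, and it is additive under Minkowski sums. So if it is linear on the cones, the same holds for every Minkowski summand of $P$. As $\psi_{Q_i}$ is integral on the $\eta$, we have $\OO(\psi)\otimes\LL_i^{-1}=\OO(\psi-\psi_{Q_i})$.

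Parts (a) and (b) below are forms of the vanishing theorems of Demazure and of Batyrev and Borisov; compare \cite[Section 9.3]{CLS}.

\begin{lem}\label{l:vanish}
Suppose that $\psi_P$ and $\psi_{P'}$ are linear on the cones of the fan.
\begin{enumerate}
\item[(a)] $\OO(\psi_P)$ has cohomology only in degree $0$, with a basis indexed by $l(P)$.
\item[(b)] $\OO(-\psi_P)$ has cohomology only in degree $\dim P$, with a basis indexed by $l^\circ(P)$.
\item[(c)] If $H^0(\OO(\psi_P-\psi_{P'}))\ne0$, then $P$ contains a lattice translate of $P'$. If $H^n(\OO(\psi_P-\psi_{P'}))\ne0$, then $P$ lies in the interior of a lattice translate of $P'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\in\ZZ^n$ let $U_m=\{v:\langle m,v\rangle<\psi(v)\}$. The fan defines a simplicial sphere. By \cite[Theorem 9.1.3]{CLS}, the part of weight $m$ in $H^q(\OO(\psi))$ is the reduced cohomology $\tilde H^{q-1}$ of the subcomplex induced on the vertices $\eta\in U_m$. On each cone, shrink linearly to zero the coordinates along the other generators. This does not increase $\langle m,v\rangle-\psi(v)$, so it shows that $U_m$ is homotopy equivalent to the subcomplex. Therefore
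\[
H^q(\OO(\psi))_m\cong\tilde H^{q-1}(U_m),
\]
with the convention $\tilde H^{-1}(\emptyset)=\CC$.

In (a), the set $U_m$ is convex, and it is empty exactly when $m\in P$.

In (b), $U_m$ is the complement of the cone $C$ dual to $P+m$. If there is a vector $w\in C$ with $-w\notin C$, then $U_m$ is star-shaped about $-w$. Otherwise $C$ is a linear subspace. This happens exactly when $-m\in l^\circ(P)$, and then $U_m$ is homotopy equivalent to a sphere of dimension $\dim P-1$.

In (c), weight $m$ occurs in $H^0$ only if $U_m$ is empty, which means $P'+m\subset P$. It occurs in $H^n$ only if the subcomplex is the whole sphere. In that case $\psi_{P'+m}(v)<\psi_P(v)$ for all $v\ne0$, so $P$ lies in the interior of $P'+m$.
\end{proof}

\subsection{Unmixed systems}

\begin{thm}\label{t:split}
Let $Q=P+P'$ with $P$ and $P'$ real polytopes. Let $a,b\ge0$ be integers with $a+b=n-2$ and $\dim(P'+bQ)=n$. Suppose that none of the polytopes
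\[
P+kQ\quad(0\le k<a),\qquad P'+kQ\quad(0\le k<b)
\]
contains a lattice point. Then $\res_A(f)$ has a determinantal formula of the form \eqref{eq:block}, of size at most $(n+1)V$. Its rows are indexed by $l(P+(a+1)Q)$ and by $n+1$ copies of $l^\circ(P'+bQ)$. Its columns are indexed by $l^\circ(P'+(b+1)Q)$ and by $n+1$ copies of $l(P+aQ)$.
\end{thm}

\begin{proof}
Take $\MM=\OO(\psi_{P+(a+1)Q})$ in \eqref{eq:weyman}, and write $p=|I|$. Since $\psi_Q=\psi_P+\psi_{P'}$,
\[
\MM\otimes\LL^{-p}=
\begin{cases}
\OO(\psi_{P+(a+1-p)Q})&\text{if } p\le a+1,\\
\OO(-\psi_{P'+(p-a-2)Q})&\text{if } p\ge a+2.
\end{cases}
\]
By Lemma \ref{l:vanish}, this bundle has only $H^0$ for $p=0,1$, no cohomology for $2\le p\le n-1$, and only $H^n$ for $p=n,n+1$. So $K_1$ consists of the summands with $p=n+1$ and $p=1$, $K_0$ consists of those with $p=0$ and $p=n$, and the other terms vanish. Proposition \ref{p:weyman} applies. The blocks $B$, $L$ and $\tilde L$ are the components $n+1\to0$, $1\to0$ and $n+1\to n$. The component $1\to n$ is zero.
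\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For (b), take $a=b=1$. If both summands have dimension at most $3$, first replace them by $P+u$ and $P'-u$, which have no lattice points for almost all $u\in\RR^4$.

For (c), suppose that $(n-3)Q+u$ has no lattice points. Neither does $kQ+u$ for $0\le k\le n-3$, since adding a multiple of a vertex of $Q$ moves it into $(n-3)Q+u$. Take $P=\{u\}$, $P'=Q-u$, $a=n-2$ and $b=0$.

For (a), the same choice works for every $u\in\RR^3\setminus\ZZ^3$. It gives a matrix of size
\[
\#l(2Q+u)+4\,\#l^\circ(Q-u).
\]
As $u$ runs over the unit cube, the mean number of lattice points in the translate of a set by $u$ is the volume of that set. So the mean size is $8\vol(Q)+4\vol(Q)=2V$, and some $u\notin\ZZ^3$ gives size at most $2V$.
\end{proof}

By \cite[Section 5]{Kh3}, Khetan's matrices have size at least $V+6\,\#l^\circ(Q)$. The tetrahedron $\conv(e_1,e_2,e_3,-k(1,1,1))$ has $V=3k+1$, and the points $-j(1,1,1)$ with $0\le j<k$ are interior. His matrices for it therefore have size at least $3V-2$.

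The constant $2$ in (a) cannot be lowered for dense systems by choosing another line bundle on $\PP^3$. For forms of degree $d$, the complex \eqref{eq:weyman} of $\OO(\nu)$ has two terms only if $-3\le\nu-2d\le-1$. Its terms then have rank $2d^3+O(d^2)$.

Khetan's criterion for $n=4$ is that neither $Q$ nor a certain facet $F$ has a lattice point in its relative interior. To deduce it from (b), choose a point $v$ beyond $F$ and strictly beneath the other facets. For small $\epsilon>0$, the summands $(1-\epsilon)Q+\epsilon v$ and $\epsilon(Q-v)$ have no lattice points.

\begin{exmp}
Let $Q=d\conv(0,e_1,e_2,e_3)+d'\conv(0,e_2,e_3,e_4)$, that is,
\[
Q=\{m\in\RR_{\ge0}^4:\ m_1\le d,\ m_4\le d',\ m_1+m_2+m_3+m_4\le d+d'\}.
\]
This polytope is not a product, and it has many interior lattice points when $d$ and $d'$ are large. Part (b) applies for all $d,d'\ge1$. For $d=d'=1$ we have $V=14$. Shifting the two summands by $\pm\epsilon(1,1,1,1)$ gives a $50\times50$ matrix with $5$ rows of degree $5$ and $45$ linear rows. Its determinant has degree $70=5V$, as it must.
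\end{exmp}

\subsection{Mixed systems in three variables}

\begin{thm}\label{t:mixed3}
Consider a mixed system in three variables with nonconstant resultant. Suppose that:
\begin{enumerate}
\item[(i)] each $Q_i$ is a Minkowski summand of the sum of the other three;
\item[(ii)] no translate of the sum of two of the $Q_i$ lies in the interior of the sum of the other two.
\end{enumerate}
Then the resultant has a determinantal formula in which each nonzero entry is multilinear in a nonempty subset of the $f_i$. Its size is at most the total degree of the resultant.
\end{thm}

\begin{proof}
Write $Q_I=\sum_{i\in I}Q_i$, and $\bar I$ for the complement of $I$. Let $\MM=\OO(\psi_P)$ with $P=\frac12(Q_0+\dots+Q_3)+u$, where $u$ will avoid a set of measure zero. The summand of \eqref{eq:weyman} indexed by $I$ is the cohomology of
\[
\OO\big(\psi_{\frac12Q_{\bar I}+u}-\psi_{\frac12Q_I}\big).
\]

If $|I|\le1$, then by (i) this bundle is of the type in Lemma \ref{l:vanish}(a), and it has only $H^0$. If $|I|\ge3$, it is $\OO(-\psi_{P_I-u})$ for a polytope $P_I$. When $\dim P_I<3$, the translate $P_I-u$ has no lattice points for almost all $u$. So the bundle has only $H^3$.

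Let $|I|=2$. By (ii) and Lemma \ref{l:vanish}(c) there is no $H^3$. Also by (ii), the convex set $\{w:Q_I+w\subset Q_{\bar I}\}$ has empty interior. For almost all $u$ it contains no point $2(m-u)$ with $m\in\ZZ^3$, and then there is no $H^0$.

In every case only $|I|-q\in\{0,1\}$ occurs, and Proposition \ref{p:weyman} applies.
\end{proof}

Both conditions hold for unmixed systems. They also hold when $Q_0=Q_1$ and $Q_2=Q_3$ are any two lattice $3$-polytopes of equal volume, or of equal width in some direction.

\section{Conclusion}

The sparse resultant has an explicit exact determinantal formula in every dimension and for all supports. In the unmixed case its size is $O_n(V^2)$, and Section \ref{s:size} enlarges the list of systems for which linear size is possible.

We have not determined the optimal size. For general supports and fixed $n\ge4$, our results place it between $V$ and $O_n(V^2)$, and we do not know whether the exponent $2$ can be lowered. The conditions in Section \ref{s:size} are sufficient only, so the classification of supports with a formula of the shape \eqref{eq:block} remains incomplete. Finally, the factor $D!$ in \eqref{eq:det} vanishes in small characteristic, and it would be useful to have a formula of quadratic size that is valid over $\ZZ$.

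\end{document}
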